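\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bq}{\mathbb Q}
\newcommand{\br}{\mathbb R}
\newcommand{\bk}{\mathbb K}
\newcommand\F{\mathcal F}
\newcommand\La{\mathcal L}
\newcommand\M{\mathcal M}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{On ground fields of arithmetic hyperbolic reflection groups:
a short proof of Nikulin's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nikulin described finite sets of number fields which contain the ground
field of every arithmetic hyperbolic reflection group of dimension at
least $6$, and he bounded their degrees by $120$. We give a short proof of
this theorem, with $48$ in place of $120$. The Gram determinant of three
mirrors expresses $4$ as a sum of three algebraic integers, and two
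elementary inequalities then bound the degree for all dihedral angles at
once. The same argument gives the bound $96$ in every dimension $n\ge 2$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Discrete reflection groups of spheres and of Euclidean spaces have been
known since the work of Coxeter. In hyperbolic spaces there is no
classification, even of the arithmetic groups. Vinberg \cite{Vin67}
characterized arithmetic hyperbolic reflection groups in 1967 by the Gram
matrices of their chambers, and attached to each of them a totally real
number field $\bk$, its ground field. A first step towards a classification
is to bound the dimension $n$ and the degree $N=[\bk:\bq]$.

In 1980 and 1981, Nikulin \cite{Nik80,Nik81} proved that there are finitely
many maximal groups with given $n$ and $N$, and that $N$ is bounded for
$n\ge 10$. Vinberg \cite{Vin84} proved that $n<30$. Boundedness of $N$ in
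small dimensions came much later \cite{LMR,Agol,ABSW,Nik07}, and it depended
on spectral estimates for the Laplacian. The history is surveyed in
\cite{Bel}.

The first explicit bound for all $n\ge 6$ is due to Nikulin \cite{Nik09}.
His main theorem says that in these dimensions $\bk$ lies in one of the sets
\begin{equation}\label{sets}
\F L^4,\qquad \F T,\qquad \F\Gamma^{(4)}_i(14)\ \ (1\le i\le 5),\qquad
\F_{2,4}(14),
\end{equation}
that these sets are finite, and that $N\le 120$. Most of the work goes into
the five sets $\F\Gamma^{(4)}_i(14)$. They are treated one at a time, by
means of Fekete's theorem over number fields, norms in cyclotomic fields and
a computer search. For $\F_{2,4}(14)$ he uses an estimate of Takeuchi
\cite{Tak83}, which rests on Odlyzko's discriminant bounds.

In \cite{Nik11}, Nikulin lowered $120$ to $25$, which is the best bound we
know of. That proof passes through graphs with three vertices and uses
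explicit polynomials. The polynomials depend on the dihedral angles, and
several dozen angles are treated numerically. Spectral methods give
$N\le 7$ for $n=2$ \cite{Lin} and $N\le 9$ for $n=3$ \cite{BL}. More
recently, Fisher and Hurtado \cite{FH} and Raimbault \cite{Rai} found short
proofs that $N$ is bounded in each dimension. These rely on the arithmetic
Margulis lemma, hence on Breuillard's height gap theorem, and they give no
numerical bound.

Our purpose is to prove the whole main theorem of \cite{Nik09} by an
argument that can be checked by hand. We obtain $N\le 48$; we do not recover
the bound $25$ of \cite{Nik11}. We assume only Vinberg's criterion, basic
properties of compact Coxeter polyhedra, and the list of compact Coxeter
simplices.

In Sect.~\ref{sec:sets} we define the sets \eqref{sets}. We reduce their
finiteness and the bound for their degrees to a single statement about three
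mirrors, Theorem~\ref{th:three}.

In Sect.~\ref{sec:appl} we prove the main result, Theorem~\ref{th:main}. The
geometric plan, to find a quadrangle in a narrow face of the chamber, is
Nikulin's \cite{Nik80,Nik81,Nik09}, and we prove the parts of it that we
need. In Theorem~\ref{th:all} we add that $N\le 96$ for every $n\ge 2$. Thus
boundedness of the degree needs neither spectral estimates nor the height
gap theorem, even in dimension~$2$.

Sect.~\ref{sec:three} contains the new step. If $a,b,u$ are the off-diagonal
entries of the Gram matrix of three mirrors, then the algebraic integers
$$
x=4-a^2-b^2-u^2-abu,\qquad y=b^2+u^2+abu,\qquad z=a^2
$$
have sum $4$. In the cases we need, they are positive under every
non-identity embedding of $\bk$. This forces $xyz(x-1)(y-1)(z-1)$ to be small
under all these embeddings, whatever the dihedral angles are, and taking the
norm bounds $N$. If this product vanishes, one polynomial from \cite{Nik11}
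takes its place. Bounding a degree by the norm of an auxiliary polynomial is
the method of \cite{Nik81,Nik11}. Our choice of polynomial is suggested by
the work of Siegel \cite{Sie} and Smyth \cite{Smy} on totally positive
algebraic integers of small trace.

\section{Basic facts about hyperbolic fundamental polyhedra}
\label{sec:basic}

We keep the sign conventions of \cite{Nik09}. Let $\Phi$ be a real vector
space with a symmetric bilinear form of signature $(1,n)$, $n\ge 2$. The
points of the hyperbolic space $\La$ are the rays $[v]$ in one half of the
cone $v^2>0$. A fundamental chamber of a discrete reflection group of finite
covolume has the form
$$
\M=\{[v]\in\La\mid v\cdot\delta\ge 0\ \text{ for all }\delta\in P(\M)\},
$$
where $P(\M)$ contains one vector $\delta$ with $\delta^2=-2$ for each facet
(face of codimension one) of $\M$.

The Gram matrix $(a_{ij})$ of $P(\M)$ is \emph{fundamental}: it is symmetric,
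its diagonal entries are $-2$, and every other entry is either at least $2$
or equal to $2\cos(\pi/m)$ for an integer $m\ge 2$. Conversely, a polyhedron
with a fundamental Gram matrix is a chamber of a discrete reflection group.

We regard a fundamental matrix as a graph, in which two different vertices
are joined when their entry is not zero. Subgraphs correspond to principal
submatrices. A graph is \emph{elliptic} if its matrix is negative definite,
and \emph{hyperbolic} if its matrix has exactly one positive eigenvalue. It
has \emph{minimality} $t$ if all entries are less than $t$.

The \emph{ground field} $\bk$ of a graph is generated over $\bq$ by the
cyclic products $a_{i_1i_2}a_{i_2i_3}\cdots a_{i_mi_1}$, which include the
squares $a_{ij}^2$. A hyperbolic graph is \emph{V-arithmetic} if its cyclic
products are algebraic integers, the field $\bq(\{a_{ij}\})$ is totally real,
and $(\sigma(a_{ij}))$ is negative semidefinite for every embedding $\sigma$
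of this field which is not the identity on $\bk$.

We use two standard facts; see \cite{Vin67,Vin85}.

\begin{itemize}
\item[(A)] A reflection group with a chamber $\M$ of finite volume is
arithmetic if and only if the graph of $P(\M)$ is V-arithmetic. The ground
field of the group is the ground field of this graph. For an arithmetic
group with a non-compact chamber it is $\bq$.

\item[(B)] A compact chamber $\M$ is a simple polytope, that is, every vertex
lies in exactly $n$ facets. A subset of $P(\M)$ is elliptic if the
corresponding facets have a common point, and it is hyperbolic otherwise. In
particular, $\delta\cdot\delta'<2$ if the two facets meet, and
$\delta\cdot\delta'>2$ if they do not.
\end{itemize}

The next lemma is well known.

\begin{lemma}\label{lem:sub}
A hyperbolic subgraph of a V-arithmetic graph is V-arithmetic and has the
same ground field.
\end{lemma}

\begin{proof}
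Let $\bk'\subset\bk$ be the ground field of the subgraph. The characteristic
polynomial of its matrix has coefficients in $\bk'$ and has a positive root.
If $\bk'\ne\bk$, some embedding is the identity on $\bk'$ but not on $\bk$.
It preserves this polynomial and makes the matrix negative semidefinite,
which is impossible. So $\bk'=\bk$, and the conditions of V-arithmeticity
pass to the submatrix.
\end{proof}

\section{V-arithmetic graphs and their sets of fields}\label{sec:sets}

\subsection{Lann\'er graphs, edge graphs and quadrangles}

A \emph{Lann\'er graph} is a hyperbolic graph whose proper subgraphs are all
elliptic. It is necessarily connected. The set $\F L^4$ consists of the
ground fields of V-arithmetic Lann\'er graphs with at least four vertices.
Lann\'er's finite list of compact Coxeter simplices \cite{Lan} gives
\begin{equation}\label{lanner}
\F L^4=\{\bq,\ \bq(\sqrt2),\ \bq(\sqrt5)\};
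\end{equation}
see \cite{Vin84}. The set $\F T$ consists of the ground fields of
V-arithmetic Lann\'er graphs with three vertices, that is, of compact
arithmetic triangles. Takeuchi \cite{Tak77} listed its $13$ members, but we
shall not need his list.

By an \emph{edge graph with four vertices} we mean a graph
$\{e_1,e_2,f_1,f_2\}$ in which the entry $u=e_1\cdot e_2$ is greater than $2$
and the subgraphs $\{e_1,f_1,f_2\}$ and $\{e_2,f_1,f_2\}$ are elliptic. In
\cite{Nik09} the connected graphs of this kind are sorted by shape into five
families $\Gamma^{(4)}_i$. The set $\F\Gamma^{(4)}_i(14)$ consists of the
ground fields of the V-arithmetic graphs with $u<14$ in the $i$-th family.
The shape will play no role, so we write $\F\Gamma^{(4)}(14)$ for the union
of these five sets.

Finally, $\F_{2,4}(14)$ consists of the ground fields of arithmetic
reflection groups of the hyperbolic plane whose chamber is a quadrangle of
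minimality $14$.

\subsection{Reduction to graphs with three vertices}

\begin{theorem}\label{th:three}
Let $\bk$ be the ground field of a connected V-arithmetic graph with the
matrix
$$
A=\begin{pmatrix}-2&u&a\\ u&-2&b\\ a&b&-2\end{pmatrix}.
$$
\begin{itemize}
\item[\rm(i)] If $a<2$, $b<2$ and $u<14$, then $[\bk:\bq]\le 48$. Only
finitely many fields arise in this way.
\item[\rm(ii)] If $2<a<14$, $b<14$, $u<62$ and $\max(b,u)>2$, then
$[\bk:\bq]\le 96$.
\end{itemize}
\end{theorem}

We prove this in Sect.~\ref{sec:three}. Part (ii) is used only for
Theorem~\ref{th:all}.

\begin{proposition}\label{pr:sets}
The sets \eqref{sets} are finite, and all their members have degree at
most $48$.
\end{proposition}

\begin{proof}
For $\F L^4$ see \eqref{lanner}. For the other sets it suffices, by
Lemma~\ref{lem:sub}, to find a connected hyperbolic subgraph with three
vertices whose entries are as in Theorem~\ref{th:three}(i).

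A Lann\'er graph with three vertices is such a graph itself. In a connected
edge graph some $f_j$ is joined to $e_1$ or to $e_2$, and we take
$\{e_1,e_2,f_j\}$. A non-compact quadrangle has the field $\bq$. A compact
hyperbolic quadrangle has an angle which is not right. We take the two sides
of this angle and a third side. The third side is opposite to one of the
first two, so their entry lies between $2$ and $14$ by (B). The other two
entries are less than $2$.
\end{proof}

\section{Application to ground fields of arithmetic hyperbolic reflection
groups}\label{sec:appl}

Let $\M$ be the chamber of an arithmetic hyperbolic reflection group with
the ground field $\bk$. By Proposition~\ref{pr:sets}, both theorems of this
section hold if $\bk\in\F L^4\cup\F T$. So in the lemmas and proofs of this
section we assume that
\begin{equation}\label{assume}
\bk\notin\F L^4\cup\F T .
\end{equation}
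In particular $\bk\ne\bq$, and $\M$ is compact.

Let $\Pi$ be a two-dimensional face of $\M$ with $k$ sides (for $n=2$, take
$\Pi=\M$). Let $Q\subset P(\M)$ correspond to the $n-2$ facets which contain
$\Pi$. Let $\delta_1,\dots,\delta_k\in P(\M)$ correspond to the facets which
cut out the consecutive sides of $\Pi$. Indices are taken modulo $k$.

\begin{lemma}\label{lem:face}
We have $k\ge 4$, and $\delta_i\cdot\delta_j>2$ whenever the $i$-th and
$j$-th sides are disjoint. If $k=4$, then $\delta_j\cdot\delta_{j+1}>0$ for
some $j$.
\end{lemma}

\begin{proof}
By (B), a minimal hyperbolic subset of $P(\M)$ is a Lann\'er graph. By
Lemma~\ref{lem:sub} and \eqref{assume}, it has two elements. Hence any family
of facets without a common point contains two disjoint facets.

If $k=3$, the family $Q\cup\{\delta_1,\delta_2,\delta_3\}$ contradicts this.
If the $i$-th and $j$-th sides are disjoint, the family
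$Q\cup\{\delta_i,\delta_j\}$ has no common point, and its disjoint pair can
only be $\delta_i,\delta_j$. If $k=4$, it follows that $\delta_1+\delta_3$
and $\delta_2+\delta_4$ have positive squares. Two such vectors cannot be
orthogonal in signature $(1,n)$.
\end{proof}

Fix an interior point $[h]$ of $\M$ for which the positive numbers
$$
r(\delta)=1/(h\cdot\delta),\qquad \delta\in P(\M),
$$
are all different. The case $l=1$ of the next lemma, where the bound is $14$,
is Nikulin's narrow face estimate \cite{Nik80}.

\begin{lemma}\label{lem:chain}
Let $e_0,e_1,\dots,e_{l+1}\in P(\M)$. Suppose that $e_i\cdot e_{i+1}<2$ for
$0\le i\le l$, and that $r(e_i)\le\min(r(e_0),r(e_{l+1}))$ for $1\le i\le l$.
Then
$$
e_0\cdot e_{l+1}<4l^2+8l+2 .
$$
\end{lemma}

\begin{proof}
The affine hyperplane $v\cdot h=1$ in $\Phi$ is a Euclidean space with the
squared distance $-(v-v')^2/2$. It contains all the points $r(\delta)\delta$,
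and the squared distance between two of them is
$$
r(\delta)^2+r(\delta')^2+(\delta\cdot\delta')\,r(\delta)r(\delta').
$$
So the distance is less than $r(\delta)+r(\delta')$ if
$\delta\cdot\delta'<2$. Put $r=r(e_0)$, $r'=r(e_{l+1})$, $\rho=\min(r,r')$
and $u=e_0\cdot e_{l+1}$. By the triangle inequality,
$r^2+r'^2+urr'<(r+r'+2l\rho)^2$. Therefore
$$
urr'<2rr'+4l\rho(r+r')+4l^2\rho^2\le(2+8l+4l^2)\,rr',
$$
as required.
\end{proof}

\subsection{Ground fields in dimensions $n\ge 6$}

We need the simplest case of Nikulin's estimate \cite{Nik81} for average
numbers of faces.

\begin{lemma}\label{lem:euler}
A simple polytope of dimension at least $5$ has a two-dimensional face with
at most four sides.
\end{lemma}

\begin{proof}
Passing to a face, we may assume that the dimension is $5$. Let $\alpha_i$ be
the number of $i$-faces. Then $2\alpha_1=5\alpha_0$. A simple $3$-polytope
with $V$ vertices has $2+V/2$ facets. Each vertex lies in ten $3$-faces and
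each $2$-face lies in three, so summing over the $3$-faces gives
$3\alpha_2=2\alpha_3+5\alpha_0$. Euler's relation
$\alpha_0-\alpha_1+\alpha_2-\alpha_3+\alpha_4=2$ now becomes
$$
\alpha_2=2\alpha_0+2\alpha_4-4>2\alpha_0 .
$$
Each vertex lies in ten $2$-faces, so the average number of vertices of a
$2$-face is $10\alpha_0/\alpha_2<5$.
\end{proof}

\begin{theorem}\label{th:main}
Let $\bk$ be the ground field of an arithmetic hyperbolic reflection group of
dimension $n\ge 6$. Then $\bk$ lies in $\F L^4$, in $\F T$, in one of the
sets $\F\Gamma^{(4)}_i(14)$, $1\le i\le 5$, or in $\F_{2,4}(14)$. These sets
are finite, and $[\bk:\bq]\le 48$.
\end{theorem}

\begin{proof}
By Proposition~\ref{pr:sets}, only the first statement needs proof. Take
$e\in P(\M)$ with the least $r(e)$. Its facet is a simple polytope of
dimension at least $5$. By Lemmas~\ref{lem:euler} and~\ref{lem:face}, this
facet has a quadrangular face $\Pi$. In the notation above, $e\in Q$.
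Lemma~\ref{lem:face}, and Lemma~\ref{lem:chain} for the chains
$\delta_1,e,\delta_3$ and $\delta_2,e,\delta_4$, give
$$
2<\delta_1\cdot\delta_3<14,\qquad 2<\delta_2\cdot\delta_4<14 .
$$
By Lemma~\ref{lem:face} we can number the sides so that
$\delta_1\cdot\delta_2>0$. Then both triples
$\{\delta_{j-1},\delta_j,\delta_{j+1}\}$, $j=1,2$, are connected, and together
they contain all four $\delta_i$.

Suppose that some $f\in Q$ is joined to some $\delta_i$. Then
$\{\delta_{j-1},\delta_{j+1},\delta_j,f\}$ is connected for $j=1$ or $j=2$.
Its subgraphs $\{\delta_{j\pm1},\delta_j,f\}$ are elliptic, since the three
facets in each of them share a vertex of $\Pi$. So it is a connected edge
graph with $u=\delta_{j-1}\cdot\delta_{j+1}<14$. By Lemma~\ref{lem:sub},
$\bk\in\F\Gamma^{(4)}(14)$.

Otherwise all the $\delta_i$ lie in the subspace $Q^\perp$ of signature
$(1,2)$, which defines the plane of $\Pi$. Then $\Pi$ is a compact
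fundamental chamber in this plane, with $P(\Pi)=\{\delta_1,\dots,\delta_4\}$
and of minimality $14$. By Lemma~\ref{lem:sub} and (A), its reflection group
is arithmetic with the ground field $\bk$. Thus $\bk\in\F_{2,4}(14)$.
\end{proof}

\subsection{Ground fields in all dimensions $n\ge 2$}

If one asks only for a bound on the degree, any two-dimensional face will do.
Fisher and Hurtado \cite{FH} also work in such a face.

\begin{theorem}\label{th:all}
The ground field of an arithmetic hyperbolic reflection group of any
dimension $n\ge 2$ has degree at most $96$.
\end{theorem}

\begin{proof}
Take any two-dimensional face $\Pi$, and put $r_i=r(\delta_i)$. By
Lemma~\ref{lem:face}, $k\ge 4$. By Lemma~\ref{lem:sub}, it suffices to find a
connected hyperbolic triple among the $\delta_i$ to which
Theorem~\ref{th:three} applies.

Let $k=4$. Number the sides so that $r_2$ is least. Then
$2<\delta_1\cdot\delta_3<14$ by Lemmas~\ref{lem:face} and~\ref{lem:chain}. By
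Lemma~\ref{lem:face}, one of $\delta_2,\delta_4$ is joined to $\delta_1$ or
$\delta_3$. This gives a triple as in Theorem~\ref{th:three}(i).

Let $k\ge 5$. Choose two consecutive sides with the least
$\max(r_i,r_{i+1})$. Number the sides, in either direction, so that these are
the first two and $r_1<r_2$. By this choice, $r_0\ge r_2$ and
$\max(r_3,r_4)\ge r_2$. Let $j$ be the first of the indices $3,4$ with
$r_j\ge r_2$, and put
$$
a=\delta_0\cdot\delta_2,\qquad b=\delta_2\cdot\delta_j,\qquad
u=\delta_0\cdot\delta_j .
$$
Apply Lemma~\ref{lem:face}, and apply Lemma~\ref{lem:chain} to chains of
consecutive sides. We get $2<a<14$. If $j=3$, we get $b<2$ and $2<u<34$. If
$j=4$, we get $2<b<14$ and $u<62$. In both cases
$\{\delta_0,\delta_j,\delta_2\}$ is a triple as in
Theorem~\ref{th:three}(ii).
\end{proof}

\section{Ground fields of V-arithmetic connected graphs with three vertices}
\label{sec:three}

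It remains to prove Theorem~\ref{th:three}. We use the polynomials
$$
F(x,y,z)=xyz(x-1)(y-1)(z-1),\qquad G(p)=p^3(p-1)^3(p-2)^4 .
$$
The second comes from \cite{Nik11}, where $G(x(3-x))$ is used for the angle
$\pi/3$.

\subsection{Two inequalities}

\begin{lemma}\label{lem:ineq}
{\rm(a)} If $x,y,z>0$ and $x+y+z=4$, then $|F(x,y,z)|\le 16/27$.

{\rm(b)} If $0\le p\le 9/4$, then $|G(p)|<1/11$.
\end{lemma}

\begin{proof}
(a) Two of the three numbers, say $x$ and $y$, are both at most $1$ or both
at least $1$. Put $s=(x+y)/2$ and $q=(s-1)^2$, so that $0<s<2$ and
$0\le q<1$. By the inequality of arithmetic and geometric means, $xy\le s^2$
and $|x-1|\,|y-1|\le q$. Since $z=4-2s$, we have $sz=2(1-q)$. Hence
$$
|F(x,y,z)|\le 2q(1-q)\cdot s\,|3-2s| .
$$
If $s\le 3/2$, the right side is at most
$\frac12\cdot\frac98<\frac{16}{27}$. If $s>3/2$, then $s(2s-3)=2q+s-2<2q$,
and the right side is at most $4q^2(1-q)\le\frac{16}{27}$.

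(b) We have $G'(p)=p^2(p-1)^2(p-2)^3(5p-2)(2p-3)$. So $|G|$ takes its maximum
at $2/5$, $3/2$ or $9/4$. Its values there are
$$
\frac{884736}{9765625},\qquad \frac{27}{1024},\qquad \frac{91125}{1048576},
$$
and each is less than $1/11$.
\end{proof}

\subsection{The bound for the degree}

\begin{proof}[Proof of Theorem~\ref{th:three}]
The graph is connected, so at least two of the non-negative numbers $a,b,u$
are positive. Interchanging $a$ and $b$ in case (i) if necessary, we may
assume that $a>0$. Put $N=[\bk:\bq]$ and
$$
z=a^2,\qquad y=b^2+u^2+abu,\qquad x=4-y-z=-\tfrac12\det A .
$$
These are algebraic integers of $\bk$, because $a^2$, $b^2$, $u^2$ and $abu$
are cyclic products. Clearly $y>0$ and $z>0$. Also $x<0$. Indeed, if
$x\ge 0$, then $a,b,u\le 2$, so all principal minors of $-A$ are
non-negative, and $A$ is not hyperbolic.

Let $\sigma:\bk\to\br$ be a non-identity embedding, extended to $\bq(a,b,u)$.
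Since $\sigma(A)$ is negative semidefinite, $\sigma(x)\ge 0$ and
$|\sigma(a)|\le 2$. The latter gives
$\sigma(y)\ge(|\sigma(b)|-|\sigma(u)|)^2\ge 0$, and $\sigma(z)$ is the square
of a real number. As $x,y,z$ are not zero, we obtain
\begin{equation}\label{simplex}
\sigma(x),\ \sigma(y),\ \sigma(z)>0,\qquad
\sigma(x)+\sigma(y)+\sigma(z)=4 .
\end{equation}

Suppose that $y\ne1$ and $z\ne1$. Then $F(x,y,z)$ is a non-zero algebraic
integer of $\bk$, so its norm has absolute value at least $1$. By
\eqref{simplex} and Lemma~\ref{lem:ineq}(a), its images under the $N-1$
non-identity embeddings have absolute value at most $16/27$. Since
$(27/16)^4>2^3$, it follows that
\begin{equation}\label{normF}
2^{3(N-1)/4}\le|F(x,y,z)| .
\end{equation}

(i) Here $z<4$ and $y<4+196+56=256$, and therefore $x>-256$. If $y\ne1$ and
$z\ne1$, then
$$
|F(x,y,z)|<(256\cdot257)(256\cdot255)(4\cdot3)<2^{36},
$$
and \eqref{normF} gives $N-1<48$.

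If one of $y,z$ equals $1$, denote the other by $w$ and put $p=xw$. Then
$x+w=3$, so $-256\cdot253<p<0$ and $0<|G(p)|<(2^{16})^{10}$. By
\eqref{simplex}, $0<\sigma(p)\le 9/4$ for every non-identity $\sigma$. Taking
the norm of $G(p)$ and using Lemma~\ref{lem:ineq}(b), we get
$11^{N-1}<2^{160}$. Since $2^{10}<11^3$, again $N-1<48$.

Finally, $x<0<\sigma(x)$ for every non-identity $\sigma$, so $\bk=\bq(x)$.
The algebraic integer $x$ has degree at most $48$, and all its conjugates lie
between $-256$ and $4$. This bounds the coefficients of its minimal
polynomial. So there are only finitely many possibilities for $x$, and hence
for $\bk$.

(ii) Here $4<z<196$ and $4<y<14^2+62^2+14^2\cdot62=16192$, and therefore
$x>-16384$. In particular $y\ne1$ and $z\ne1$, and
$$
|F(x,y,z)|<(16384\cdot16385)(16192\cdot16191)(196\cdot195)<2^{72}.
$$
Now \eqref{normF} gives $N-1<96$.
\end{proof}

\end{document}
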